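\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\bu}{\mathbf u}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}

\title{Discrete maximum principle of arbitrarily high order schemes for a generalized Allen--Cahn equation without a cell P\'eclet condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider convection-diffusion and generalized Allen--Cahn equations with a small diffusion coefficient $\mu$. For every $q$ we construct an explicit monotone scheme on a periodic grid whose maximum norm error is at most $C\tau^q$, where $\tau$ is the time step and $C$ is independent of $\mu$. There is no limiter and no bound on the cell P\'eclet number. The only constraint on the mesh size is $\mu\tau\ge(q+1)h^2/2$, and we prove that it is necessary up to a factor of $12$. We also prove that no linear scheme with a fixed stencil, explicit or implicit, can achieve this. The result extends to the two-dimensional Navier--Stokes equations and, with a logarithmic factor in the constraint, to Dirichlet problems on Lipschitz domains with arbitrary nodes.
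\end{abstract}

\section{Introduction}

The subject of this paper is monotone schemes for
\begin{equation}\label{ac}
\phi_t+\bu\cdot\nabla\phi=\mu\Delta\phi-\frac{F'(\phi)}{\varepsilon},\qquad x\in\Omega,
\end{equation}
in $d$ dimensions, when $\mu\in(0,1]$ is small. The velocity $\bu$ is given, $\varepsilon>0$ is fixed, and $F$ is smooth near an interval $[-\beta,\beta]$ with $F'(\pm\beta)=0$. This covers the polynomial and logarithmic double well energies, and linear convection-diffusion ($F\equiv0$). Solutions of \eqref{ac} remain in $[-\beta,\beta]$. We call a scheme \emph{monotone} if each new value is a nondecreasing function of the old ones. This property yields the discrete maximum principle, a comparison principle and stability in the maximum norm.

Low order monotone schemes for \eqref{ac} are based on M-matrices \cite{STY}. Shen and Zhang \cite{SZ}, building on \cite{Lorenz,LZ}, proved monotonicity of the fourth order $Q^2$ spectral element scheme, with a first order time discretization, if for instance
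\begin{equation}\label{SZ}
h\|\bu\|_\infty\le\mu/3,\qquad \mu\tau\ge3h^2 .
\end{equation}
For the Laplacian alone, $Q^3$ elements are also monotone \cite{CZ}. The first inequality in \eqref{SZ} bounds the cell P\'eclet number $h\|\bu\|_\infty/\mu$. It requires of the order of $\mu^{-d}$ unknowns, although interior layers have width $\sqrt\mu$.

At large cell P\'eclet numbers, the standard linear monotone schemes are of upwind type and first order. The barriers of Godunov \cite{Godunov} and of Bolley and Crouzeix \cite{BC} are the usual explanation. Higher accuracy is then recovered by limiters or cut-offs, which preserve bounds but in general not the ordering of solutions; see the survey \cite{BJK} and \cite{ZS,LYZ,Itkin}. Methods of characteristics \cite{DR} need no P\'eclet condition. However, their monotone versions interpolate linearly and have an error $O(h^2/\tau)$ \cite{DJ}, while more accurate versions such as \cite{BCCF} use interpolation that is not monotone.

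Our purpose is to remove the P\'eclet condition at every order, and to determine what must replace it. We prove the following.
\begin{enumerate}
\item On a periodic grid there is, for each $q$, an explicit one-step scheme for \eqref{ac} that is monotone if $\mu\tau\ge(q+1)h^2/2$ and $\tau\le\tau_0$. It is linear when $F\equiv0$. Its error is at most $C\tau^q$, even in the presence of layers of width $\sqrt\mu$. Neither $\tau_0$ nor $C$ depends on $\mu$ or $h$ (Theorems \ref{thm:mono} and \ref{thm:err}).
\item In the convection-dominated regime, every positivity-preserving scheme with the same degree of exactness, linear or not, needs $\mu\tau\ge(q+1)h^2/24$ (Theorem \ref{thm:lower}). Every linear monotone scheme with stencil radius $R$, even an implicit one, has numerical diffusion at least of order $h\|\bu\|_\infty/R$ (Theorem \ref{thm:stencil}).
\item Monotone schemes of every order also exist for the Dirichlet problem on any Lipschitz domain with any set of nodes, if $h^2|\ln\tau|\le c\mu\tau$ (Theorem \ref{thm:dir}).
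\item For the two-dimensional Navier--Stokes equations we obtain the maximum principle for the vorticity, with an error $C\tau^q$ uniform in the Reynolds number (Theorem \ref{thm:ns}).
\end{enumerate}
Thus the second inequality in \eqref{SZ} is essential. The first is the price of a fixed stencil. High order and monotonicity are compatible when $h\ll\sqrt\mu$, so $O(\mu^{-d/2})$ unknowns and $O(1)$ time steps suffice for a given accuracy. To our knowledge, no monotone scheme of arbitrary order on a fixed grid was known for unbounded cell P\'eclet numbers.

Several ingredients are borrowed. Positive weights matching Gaussian moments to any order underlie cubature on Wiener space \cite{LV}, where the points do not lie on a fixed grid. Moments are matched on a grid in \cite{TT}. Cosentino, Oberhauser and Abate \cite{COA} match two moments on a lattice, using Carath\'eodory's theorem and the threshold $h^2/4$ for the variance. Poisson summation for sampled Gaussians is the basis of \cite{MS}. Local evolution of Taylor polynomials is used in Hermite methods \cite{GHL}, and positive stencils are found by linear programming in \cite{Seibold}.

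Section \ref{sec:scheme} defines the scheme. Section \ref{sec:mono} proves its monotonicity and the two lower bounds. Error estimates are in Section \ref{sec:ac}, Dirichlet problems in Section \ref{sec:dir}, and incompressible flow in Section \ref{sec:ns}. Section \ref{sec:end} contains concluding remarks.

\section{A finite difference scheme along characteristics}\label{sec:scheme}

Write $f=-F'/\varepsilon$, modified outside a neighborhood of $[-\beta,\beta]$ so that it is smooth and compactly supported. We assume that $\bu$ and all its space and time derivatives are bounded. Fix $q\ge1$ and a final time $T$, let $\tau\le1$, and put
\[
r=2q+1,\qquad t_n=n\tau,\qquad \sigma=\sqrt{\mu\tau}.
\]
Constants $C,c>0$ may depend on $q,d,T,\beta,f,\bu$ and the domain, but never on $\mu,h,\tau$. Except in Section \ref{sec:dir}, $\Omega=(\mathbb R/2\pi\mathbb Z)^d$ carries a uniform grid $\{x_i\}$ of spacing $h$. We write $\Gamma$ for a standard normal random variable.

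\subsection{One-dimensional weights}

For $v\ge q+1$ and $\alpha\in[0,1)$, let
\[
\chi(x)=\frac{e^{-(x-\alpha)^2/(2v)}}{\sqrt{2\pi v}},\qquad J=\{j\in\mathbb Z:|j-\alpha|\le6v\},\qquad J_0=\{-q,\dots,q+1\}.
\]
Let $\ell_j$, $j\in J_0$, be the Lagrange basis of degree $r$ on $J_0$. Define $w_j=\chi(j)$ for $j\in J\setminus J_0$, and
\begin{equation}\label{w}
w_j=\chi(j)+\int_{\mathbb R}\ell_j\chi\,dx-\sum_{k\in J}\ell_j(k)\chi(k),\qquad j\in J_0 .
\end{equation}

\begin{lemma}\label{lem:w}
We have $w_j\ge\chi(j)/2$ for all $j\in J$, and $\sum_{j\in J}w_jp(j)=\int p\chi\,dx$ for every polynomial $p$ of degree at most $r$.
\end{lemma}

\begin{proof}
The identity holds for each $p=\ell_j$ by \eqref{w}, hence for all $p$.

Let $j\in J_0$. The denominator of $\ell_j$ has modulus $a!\,b!\ge r!/2^r$, where $a+b=r$. Therefore, for complex $y$,
\[
|\ell_j(\alpha+y)|\le\frac{(2|y|+2q+2)^r}{r!}\le e^{2|y|+2v}.
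\]
Shifting the contour and using $\EE e^{2\sqrt v|\Gamma|}\le2e^{2v}$, we obtain for integers $m\ne0$
\begin{align*}
\Big|\int\ell_j\chi\,e^{-2\pi\ii mx}dx\Big|&=e^{-2\pi^2m^2v}\,\big|\EE\,\ell_j(\alpha+\sqrt v\,\Gamma-2\pi\ii mv)\big|\\
&\le2e^{(4+4\pi|m|-2\pi^2m^2)v}\le2e^{-3|m|v}.
\end{align*}
Since $v\ge2$, Poisson summation gives $|\sum_{k\in\mathbb Z}\ell_j(k)\chi(k)-\int\ell_j\chi|\le5e^{-3v}$. For $k\notin J$ we have $|\ell_j(k)|\chi(k)\le(2\pi v)^{-1/2}e^{2v-|k-\alpha|}$, and these terms sum to at most $e^{-4v}$. Hence $|w_j-\chi(j)|\le6e^{-3v}$. On the other hand $\chi(j)\ge(2\pi v)^{-1/2}e^{-v/2}$, because $|j-\alpha|\le v$. Finally, $6\sqrt{2\pi v}\,e^{-5v/2}<1/2$ for $v\ge2$.
\end{proof}

\subsection{The scheme in $d$ dimensions}

Assume the mesh constraint
\begin{equation}\label{mesh}
\mu\tau\ge\frac{q+1}{2}\,h^2 .
\end{equation}
To keep the number of stencil points bounded when $\tau$ is large, we sample the grid with spacing
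\[
H=h\Big\lfloor\Big(\frac{2\mu\tau}{(q+1)h^2}\Big)^{1/2}\Big\rfloor,\qquad\text{so that}\qquad v:=\frac{2\mu\tau}{H^2}\in[q+1,4q+4).
\]
Let $\mathcal P_r$ be the polynomials in $z\in\mathbb R^d$ of total degree at most $r$, with a fixed norm $\|\cdot\|$. Let $\Pi$ denote the Taylor polynomial of degree $r$ at $z=0$. The value $\phi_i^{n+1}$ is built from three pieces.

\emph{The stencil.} Let $X'=\bu(X,t)$ with $X(t_{n+1})=x_i$, and let $\xi=X(t_n)$ be the foot of this characteristic. Round the coordinates of $\xi$ down to get a grid point $x_*$, and put $\alpha=(\xi-x_*)/H\in[0,1)^d$. Form the tensor product of the $d$ rules of Lemma \ref{lem:w} with offsets $\alpha_1,\dots,\alpha_d$. Its weights $w_j$, now with a multi-index $j$, are attached to the grid points
\[
y_j=x_*+Hj=\xi+\sigma z_j,\qquad z_j=\sqrt{2/v}\,(j-\alpha).
\]
The number of points is bounded, and Lemma \ref{lem:w} gives
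\begin{equation}\label{moments}
w_j\ge c,\qquad|z_j|\le C,\qquad\sum_jw_jp(z_j)=(e^{\Delta}p)(0)\quad\forall p\in\mathcal P_r,
\end{equation}
with constants depending only on $q$ and $d$. In particular $\sum_jw_j=1$.

\emph{The interpolant.} Let $I\phi^n\in\mathcal P_r$ be $\Pi$ applied to the tensor product interpolant of the values $\phi^n(y_j)$ at the points $z_j$, $j\in J_0^d$. The linear map $I$ is uniformly bounded and reproduces $\mathcal P_r$.

\emph{The local evolution.} For a solution of \eqref{ac} and $t=t_n+s\tau$, the function $V(z,s)=\phi(X(t)+\sigma z,t)$ satisfies
\begin{equation}\label{frame}
V_s=\Delta V+\tau\big[f(V)-b\cdot\nabla V\big],\qquad b(z,s)=\frac{\bu(X(t)+\sigma z,t)-\bu(X(t),t)}{\sigma}.
\end{equation}
The size of $b$ is governed by $\nabla\bu$, not by $\bu/\sigma$. We truncate \eqref{frame} to an ordinary differential equation in $\mathcal P_r$:
\begin{equation}\label{jet}
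p_s=\Delta p+\tau\,\Pi\big[f(p)-b\cdot\nabla p\big],\qquad0\le s\le1 .
\end{equation}
Fix an explicit Runge--Kutta method of order $q$ with abscissas $c_k\in[0,1]$, for example extrapolated forward Euler. Take one step of size $1$ for \eqref{jet}, starting from $p$, and let $G(p)$ be the value of the result at $z=0$. The velocity enters $G$ only through the polynomials $b_k=\Pi b(\cdot,c_k)$.

The scheme is
\begin{equation}\label{scheme}
\phi_i^{n+1}=G(I\phi^n)+\sum_jw_j\big[\phi^n(y_j)-I\phi^n(z_j)\big].
\end{equation}
The first term is a high order semi-Lagrangian update and is not monotone in general. The second is a Gaussian average of the interpolation residual. It has the size of the truncation error, and it restores monotonicity.

\section{Monotonicity and discrete maximum principle}\label{sec:mono}

\subsection{Sufficient conditions}

Monotonicity does not depend on how accurately the characteristics are computed. In this subsection we allow any feet $\xi$ and any $b_k\in\mathcal P_r^d$. Put
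\[
\Lambda=\max_{i,k}\|b_k\|+\|f\|_{C^{r+1}} .
\]
If the $b_k$ come from a velocity field $\bu$ along any curve, then
\begin{equation}\label{bk}
\|b_k\|\le C\max_{1\le|\gamma|\le r}\sigma^{|\gamma|-1}\|\partial^\gamma\bu\|_\infty ,
\end{equation}
with $C$ depending only on $q$ and $d$. Thus $\Lambda$ is bounded independently of $\mu,h,\tau$.

\begin{theorem}\label{thm:mono}
There is $c_0>0$, depending only on $q,d,\beta$ and the Runge--Kutta method, with the following property. Assume \eqref{mesh} and $\tau\Lambda\le c_0$. Then, on grid functions with values in $[-\beta,\beta]$, the scheme \eqref{scheme} is monotone and satisfies
\[
|\phi_i^{n+1}|\le\beta,\qquad\|\phi^{n+1}-\psi^{n+1}\|_\infty\le(1+C\tau\Lambda)\|\phi^n-\psi^n\|_\infty .
\]
If $f\equiv0$, the scheme is multiplication by a nonnegative matrix with unit row sums, so that for all data
\[
\min_j\phi_j^n\le\phi_i^{n+1}\le\max_j\phi_j^n .
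\]
\end{theorem}

\begin{proof}
Let $G_0$ be the map $G$ for $f=0$ and $b_k=0$. The stability polynomial of the Runge--Kutta method agrees with the exponential through degree $q$, and $\Delta^{q+1}=0$ on $\mathcal P_{2q+1}$. Hence $G_0(p)=(e^\Delta p)(0)$. By \eqref{moments}, the scheme can be written as
\begin{equation}\label{split}
\phi_i^{n+1}=\sum_jw_j\phi^n(y_j)+(G-G_0)(I\phi^n).
\end{equation}
The coefficients of $\Pi f(p)$ are polynomials in the coefficients of $p$, multiplied by $f^{(l)}(p(0))$ with $l\le r$. So on bounded subsets of $\mathcal P_r$, the map $p\mapsto\Pi[f(p)-b_k\cdot\nabla p]$ and its derivative are bounded by $C\Lambda$.

Let $\tau\Lambda\le1$ and $\|p\|\le C\beta$. By induction over the stages, each stage of $G$ is bounded, and it differs from the corresponding stage of $G_0$ by at most $C\tau\Lambda$, together with its derivative with respect to $p$. Therefore
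\[
\Big|\frac{\partial\phi_i^{n+1}}{\partial\phi^n(y_j)}-w_j\Big|\le C\tau\Lambda .
\]
Since $w_j\ge c$, all these derivatives are positive for small $c_0$, and their sum is at most $1+C\tau\Lambda$. This proves monotonicity and the Lipschitz bound.

The constants $\pm\beta$ are equilibria of \eqref{jet}, hence fixed points of \eqref{scheme}. Monotonicity then gives $|\phi_i^{n+1}|\le\beta$. If $f\equiv0$, the scheme is linear and every constant is a fixed point.
\end{proof}

\subsection{Necessity of the lower bound on the time step}

For lower bounds it suffices to consider
\begin{equation}\label{1d}
\phi_t+u\phi_x=\mu\phi_{xx}
\end{equation}
on the grid $h\mathbb Z$, with a constant velocity $0<u\le U$. In the next two theorems $h,\tau,\mu,U$ are fixed, and the scheme may depend on them and on $u$ in any way. We write $\nu=u\tau/h$. By \eqref{moments} and \eqref{split}, our scheme is exact for solutions of \eqref{1d} that are polynomials of degree at most $2q+1$.

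\begin{theorem}\label{thm:lower}
Let $hU>4\mu$. Suppose that for each $u\in(0,U]$ a one-step scheme for \eqref{1d}, linear or nonlinear, maps nonnegative data to nonnegative values and is exact for polynomial solutions of degree at most $2q+1$. Then
\[
\mu\tau\ge\frac{q+1}{24}\,h^2 .
\]
\end{theorem}

\begin{proof}
Measure $x$ in units of $h$ and put $v=2\mu\tau/h^2$. For polynomial data $p$, the exact value at $x=0$ after one step is $\EE\,p(\sqrt v\,\Gamma-\nu)$. It must be nonnegative whenever $\deg p\le2q+1$ and $p\ge0$ on $\mathbb Z$.

Suppose $U\tau<h/2$. Taking $u=U$ and $p=x(x+1)$ gives $v\ge\nu(1-\nu)>\nu/2$. This says $hU<4\mu$, a contradiction. So we may choose $u$ with $\nu=1/2$.

Let $k=\lceil q/2\rceil$, and let $\zeta_1<\dots<\zeta_k$ be the positive zeros of the Hermite polynomial $\mathrm{He}_{2k}$. With $y=x+1/2$, take
\[
p=\Big(y^2-\frac14\Big)\prod_{l=2}^k(y^2-v\zeta_l^2)^2 .
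\]
This polynomial is nonnegative for $x\in\mathbb Z$ and has degree $4k-2\le2q+1$. Gauss--Hermite quadrature with $2k$ nodes is exact for it, and shows that the expectation is a positive multiple of $v\zeta_1^2-1/4$. Hence $v\ge1/(4\zeta_1^2)$. From
\[
\frac{\mathrm{He}_{2k}(y)}{\mathrm{He}_{2k}(0)}=\prod_{l=1}^k\Big(1-\frac{y^2}{\zeta_l^2}\Big)=1-ky^2+\frac{k(k-1)}6y^4-\cdots
\]
we get $\sum\zeta_l^{-2}=k$ and $\sum\zeta_l^{-4}=k(2k+1)/3$. Thus $\zeta_1^{-2}\ge(2k+1)/3$, and $v\ge(2k+1)/12\ge(q+1)/12$.
\end{proof}

\subsection{Schemes with a fixed stencil}

The inverse of a banded matrix is full, so one might hope that an implicit scheme avoids the P\'eclet condition. The next theorem excludes this. Consider
\begin{equation}\label{AB}
\sum_{|j-a|\le R}A_{aj}\phi_j^{n+1}=\sum_{|j-a|\le R}B_{aj}\phi_j^n,\qquad a\in\mathbb Z .
\end{equation}
We assume that $A$ and $B$ are real, that they are invariant under $(a,j)\mapsto(a+m,j+m)$, and that $A$ is invertible on $\ell^\infty(\mathbb Z)$. The period $m$ allows several types of grid points. The scheme of \cite{SZ} has $m=R=2$. No sign condition is imposed on $A$ or $B$.

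\begin{theorem}\label{thm:stencil}
Suppose that for each $u\in(0,U]$ the scheme \eqref{AB} satisfies $A^{-1}B\ge0$ and is exact for the solutions $1$ and $x-ut$ of \eqref{1d}. Then for some $u\in(0,U]$, its error on the solution $\phi=(x-ut)^2+2\mu t$ satisfies
\[
\phi_a^n-\phi(x_a,t_n)\ge t_n\Big(\frac{hU}{14(2mR+1)}-2\mu\Big)\qquad\text{for all }a,n .
\]
In particular, exactness for quadratic solutions forces $hU/\mu\le28(2mR+1)$.
\end{theorem}

\begin{proof}
Let $\mathsf K=A^{-1}B$. It maps $(e^{-\ii j\theta})_j$ to $(\kappa_a(\theta)e^{-\ii a\theta})_a$, where $\kappa_a$ is $m$-periodic in $a$. By \eqref{AB}, the $\kappa_a$ solve an $m\times m$ system whose entries are trigonometric polynomials of degree at most $R$ with real coefficients. This system is nonsingular because $A$ is injective. By Cramer's rule, $\kappa_a=P_a/Q$, where $P_a$ and $Q$ are such polynomials of degree at most $mR$ and $Q$ has no real zero. In particular, the entries of $\mathsf K$ decay exponentially, so $\mathsf K$ acts on polynomials.

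By the hypotheses, row $a$ of $\mathsf K$ is a probability distribution of the integer $a-j$. Its mean is $\nu$ and its characteristic function is $\kappa_a$. Let $v_a$ be its variance. We claim that for a suitable $u$,
\begin{equation}\label{var}
v_a\ge\frac{U\tau}{14(2mR+1)h}\qquad\text{for all }a .
\end{equation}
If $U\tau\le h/2$, take $u=U$. An integer variable with mean $\nu\le1/2$ has variance at least $\nu(1-\nu)\ge\nu/2$, which gives \eqref{var}.

Otherwise let $\nu$ be the largest element of $\frac12+\mathbb Z$ not exceeding $U\tau/h$. Then $\nu\ge U\tau/(3h)$ and $v_a\ge1/4$. By Taylor's formula,
\[
|\kappa_a(\theta)e^{-\ii\nu\theta}-1|\le v_a\theta^2/2<1\qquad\text{for }0\le\theta<\theta_0:=\sqrt{2/v_a},
\]
and $\theta_0<\pi$. So $\operatorname{Re}\kappa_a$ has the sign $(-1)^l$ at each point $l\pi/\nu\in[0,\theta_0)$. It therefore has at least $\nu\theta_0/\pi-1$ zeros in $(0,\pi)$. These are zeros of $\operatorname{Re}(P_a\overline Q)$, a nonzero polynomial in $\cos\theta$ of degree at most $2mR$. Hence
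\[
\nu\le\pi(2mR+1)\sqrt{v_a/2}\le\sqrt2\,\pi(2mR+1)v_a ,
\]
and \eqref{var} follows because $3\sqrt2\,\pi<14$.

One step maps $(x-c)^2$ to $(x_a-u\tau-c)^2+v_ah^2$. Since $\mathsf K$ is nonnegative and preserves constants, induction gives $\phi_a^n\ge(x_a-ut_n)^2+nh^2\min_av_a$. Now apply \eqref{var}.
\end{proof}

\begin{rmk}
With equality in \eqref{mesh}, the stencil of \eqref{scheme} reaches about $(q+1)(hU/(2\mu)+6)$ cells from $x_i$, while containing a bounded number of points. Theorem \ref{thm:stencil} shows that this linear growth in the cell P\'eclet number is unavoidable.
\end{rmk}

\section{The generalized Allen--Cahn equation}\label{sec:ac}

We now estimate the error of \eqref{scheme}. Let $\sqrt\mu\le\lambda\le1$, and consider solutions with
\begin{equation}\label{class}
|\phi|\le\beta,\qquad\lambda^{|\gamma|}\|\partial^\gamma\phi(\cdot,t)\|_\infty\le K\quad\text{for }|\gamma|\le r+2 .
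\end{equation}
The case $\lambda=1$ describes solutions that are smooth uniformly in $\mu$. The case $\lambda=\sqrt\mu$ admits layers of width $\sqrt\mu$. In this section constants may depend on $K$, but not on $\lambda$.

\begin{lemma}\label{lem:reg}
If smooth initial data satisfy \eqref{class}, then the solution of \eqref{ac} satisfies \eqref{class} on $[0,T]$, with a new constant $K$ independent of $\mu$ and $\lambda$.
\end{lemma}

\begin{proof}
The bound $|\phi|\le\beta$ is the maximum principle. Put $W_\gamma=\lambda^{|\gamma|}\partial^\gamma\phi$. Then $(\partial_t+\bu\cdot\nabla-\mu\Delta)W_\gamma$ is the sum of $\lambda^{|\gamma|}\partial^\gamma f(\phi)$ and of multiples of
\[
\lambda^{|\delta|-1}\partial^\delta\bu\cdot\lambda\nabla W_{\gamma-\delta},\qquad0\ne\delta\le\gamma .
\]
This expression is linear in the $W_{\gamma'}$ with $|\gamma'|=|\gamma|$, plus a polynomial in those of lower order, and all its coefficients are bounded. The maximum principle, Gronwall's inequality and induction on $|\gamma|$ give the result.
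\end{proof}

The next lemma allows inexact characteristics, which we also need in Section \ref{sec:ns}.

\begin{lemma}\label{lem:loc}
Let $\phi$ solve \eqref{ac} and satisfy \eqref{class}. Assume \eqref{mesh} and that $\tau$ is small. Apply \eqref{scheme} to the exact values at $t_n$, with $\xi,b_k$ replaced by approximations $\tilde\xi,\tilde b_k$ such that $\tau\|\tilde b_k\|\le c_0$. The result differs from $\phi(x_i,t_{n+1})$ by at most
\[
C\Big(\tau^{q+1}+\lambda^{-1}|\tilde\xi-\xi|+\lambda^{-1}\sigma\tau\max_k\|\tilde b_k-b_k\|\Big).
\]
\end{lemma}

\begin{proof}
Let $p_0$ and $\tilde p_0$ be $\Pi$ applied to $\phi(\xi+\sigma z,t_n)$ and to $\phi(\tilde\xi+\sigma z,t_n)$. Let $\tilde G$ be the map $G$ formed with the $\tilde b_k$. By \eqref{class}, a $z$-derivative of order $l\le r+2$ is at most $K(\sigma/\lambda)^l\le K\tau^{l/2}$.

\emph{Interpolation.} Since $(r+1)/2=q+1$, the data equal $\tilde p_0(z_j)+O(\tau^{q+1})$. So the interpolant is $\tilde p_0+O(\tau^{q+1})$, and the sum in \eqref{scheme} is $O(\tau^{q+1})$. Moreover $\|\tilde p_0-p_0\|\le C\lambda^{-1}|\tilde\xi-\xi|$, and $\tilde G$ is Lipschitz on bounded sets. The result of the step is therefore
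\[
\tilde G(p_0)+O(\tau^{q+1}+\lambda^{-1}|\tilde\xi-\xi|).
\]

\emph{Perturbation of $b_k$.} On bounded sets, the $z$-gradient of the right side of \eqref{jet} has norm at most $C\|\nabla p\|$. So the gradient of each stage is at most $C\|\nabla p_0\|\le C\sigma/\lambda$. The $b_k$ enter only through $\tau b_k\cdot\nabla p$. Hence
\[
|\tilde G(p_0)-G(p_0)|\le C\lambda^{-1}\sigma\tau\max_k\|\tilde b_k-b_k\| .
\]

\emph{Truncation.} Let $p(s)$ solve \eqref{jet} with initial value $p_0$, and let $V$ be as in \eqref{frame}. Because $b(0,s)=0$, we have $\Pi[b\cdot\nabla V]=\Pi[b\cdot\nabla\Pi V]$. Also $\Pi f(V)=\Pi f(\Pi V)$. So $\Pi V$ solves \eqref{jet} up to the defect $\Pi\Delta(V-\Pi V)$. This defect consists of derivatives of orders $r+1$ and $r+2$, and is $O(\tau^{q+1})$. By Gronwall's inequality, the value of $p(1)$ at $z=0$ is $\phi(x_i,t_{n+1})+O(\tau^{q+1})$.

\emph{Runge--Kutta error.} In the variables $\hat z=\sqrt\tau z$ and $t=t_n+s\tau$, equation \eqref{jet} becomes
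\[
p_t=\Delta_{\hat z}p+\Pi\big[f(p)-\hat b\cdot\nabla_{\hat z}p\big].
\]
The Taylor coefficients of $\hat b$ are $\mu^{(|\gamma|-1)/2}\partial^\gamma\bu(X(t),t)/\gamma!$ with $|\gamma|\ge1$. Those of the initial value are $\mu^{|\gamma|/2}\partial^\gamma\phi(\xi,t_n)/\gamma!$. This is a smooth system of fixed dimension, with all bounds independent of $\mu$ and $\tau$, so a Runge--Kutta step of size $\tau$ has error $O(\tau^{q+1})$. The change of variables is linear, commutes with the method, and preserves the value at the origin. Hence $G(p_0)$ differs from the value of $p(1)$ at $z=0$ by $O(\tau^{q+1})$.
\end{proof}

\begin{theorem}\label{thm:err}
Let the smooth initial data satisfy \eqref{class}, and set $\phi_i^0=\phi(x_i,0)$. Suppose that the points $X(t_n)$ and $X(t_n+c_k\tau)$ are computed with error at most $\eta\ge0$. There are $\tau_0$ and $C$, independent of $\mu,\lambda,h$, such that if
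\[
\frac{(q+1)h^2}{2\mu}\le\tau\le\tau_0,
\]
then \eqref{scheme} is monotone, $|\phi_i^n|\le\beta$, and
\[
\max_i|\phi_i^n-\phi(x_i,t_n)|\le C\Big(\tau^q+\frac{\eta}{\lambda\tau}\Big),\qquad t_n\le T .
\]
\end{theorem}

\begin{proof}
By \eqref{bk}, Theorem \ref{thm:mono} applies for small $\tau_0$. We have $\|\tilde b_k-b_k\|\le C\eta$. So Lemmas \ref{lem:reg} and \ref{lem:loc} bound the local error by $C(\tau^{q+1}+\eta/\lambda)$. Sum these errors using the Lipschitz bound of Theorem \ref{thm:mono}.
\end{proof}

\begin{rmk}
For $\lambda=1$, one Runge--Kutta step for each point of the characteristic gives $\eta=O(\tau^{q+1})$, which suffices. For $\lambda=\sqrt\mu$ one needs $\eta=O(\sqrt\mu\,\tau^{q+1})$. The smallest admissible time step then gives the error $C(h^2/\mu)^q$. For example, if $\mu=h^{3/2}$, the cell P\'eclet number tends to infinity and the error is $O(h^{q/2})$, with $q$ arbitrary.
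\end{rmk}

\section{Dirichlet problems on general domains}\label{sec:dir}

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $\bu$ be defined on $\mathbb R^d\times[0,T]$. The flow may enter, leave or be tangent to $\partial\Omega$. We prescribe $\phi=g$ on $\partial\Omega$ and $\phi=\phi_0$ at $t=0$, with $|g|,|\phi_0|\le\beta$. The nodes $x_i\in\Omega$ form any finite set such that every point of $\Omega$ is within distance $h$ of a node.

As in stabilized schemes \cite{STY}, take $S=\max\{1,\|f'\|_\infty\}$ and write \eqref{ac} as
\[
\mathcal L\phi:=\phi+S^{-1}(\phi_t+\bu\cdot\nabla\phi-\mu\Delta\phi)=N(\phi),\qquad N(\phi)=\phi+S^{-1}f(\phi).
\]
The function $N$ is nondecreasing, has Lipschitz constant at most $2$, and fixes $\pm\beta$.

\subsection{Positive local rules}

Fix a \emph{target} $(x,t)\in\Omega\times(0,T]$. Put $t_*=\tau\max\{\lfloor t/\tau\rfloor-1,0\}$ and $s_*=(t-t_*)/\tau$. Then $s_*<2$, and $s_*\ge1$ if $t_*>0$. Let $X$ be the characteristic through $(x,t)$. We give the point $(X(t')+\sigma z,t')$ with $t'=t-s\tau$ the coordinates $(z,s)$. Note that $s$ now runs backward in time.

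Let $\rho=A|\ln\tau|^{1/2}$, with $A$ chosen below. Among the points with $|z|\le3\rho$, we call
\begin{itemize}
\item \emph{data points} those of $\partial\Omega\times[t_*,t]$, together with the $(x_i,t_*)$ if $t_*>0$, or with those of $\overline\Omega\times\{0\}$ if $t_*=0$;
\item \emph{source points} those of $\overline\Omega\times[t_*,t]$.
\end{itemize}
Let $\mathcal Q$ be the polynomials in $(z,s)$ of degree at most $2q+2$. Give it the norm $\|P\|=\max|P|$, taken over $|z|\le3\rho$, $0\le s\le2$.

\begin{lemma}\label{lem:rule}
There are constants $A,c_1,\tau_0$ such that, if
\begin{equation}\label{meshD}
h^2|\ln\tau|\le c_1\mu\tau,\qquad\tau\le\tau_0,
\end{equation}
then each target has a rule
\[
\mathcal R\psi=\sum_kw_k\psi(D_k)+\sum_lw_l'\,(\mathcal L\psi)(Q_l)
\]
with the following properties. It uses at most $\dim\mathcal Q+1$ data points $D_k$ and as many source points $Q_l$. Its weights are nonnegative, $\sum w_k+\sum w_l'=1$, and $\sum w_l'\le2S\tau$. Finally,
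\begin{equation}\label{rule}
|P(x,t)-\mathcal RP|\le6\tau^{q+1}\|P\|\qquad\forall P\in\mathcal Q .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a diffusion process.} Let $L$ be the Lipschitz constant of $\bu$ in $x$, and let $b(z,s)$ be given by the formula in \eqref{frame} at time $t'$. For a Brownian motion $W$, solve
\[
dZ=-\tau b(Z,s)\,ds+\sqrt2\,dW,\qquad Z_0=0,
\]
pathwise, and put $Y_s=X(t-s\tau)+\sigma Z_s$ and $W^*=\max_{s\le s_*}|W_s|$. If $8\tau L\le1$, Gronwall's inequality gives $|Z_s|\le2\max_{s'\le s}|W_{s'}|$.

Choose $A$ so that $\mathbb P(W^*\ge\rho)\le\tau^{q+1}$. Take $\tau_0$ and $c_1$ so small that $\rho\ge3$, $4S\tau\le1/2$ and $h/\sigma\le1/\rho$. A path with $W^*<\rho$ either meets $\partial\Omega$ or ends in $\Omega$ within distance $h$ of a node. In particular, data points exist.

\emph{Step 2: duality.} Let $\mathcal C$ be the convex hull of the functionals
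\[
P\mapsto(1-\theta)P(D)+\theta(\mathcal LP)(Q),\qquad0\le\theta\le2S\tau,
\]
where $D$ is a data point and $Q$ is a source point. This is a compact subset of the dual of $\mathcal Q$. By the separation theorem and Carath\'eodory's theorem, it suffices to prove
\begin{equation}\label{dual}
P(x,t)\ge\min_{\mathcal R\in\mathcal C}\mathcal RP-6\tau^{q+1}\qquad\text{whenever }\|P\|\le1 .
\end{equation}
Adding a constant to $P$ changes both sides equally. So we may assume that the minimum of $P$ over the data points is zero, and that $\|P\|\le2$. Then $\min_{\mathcal C}\mathcal RP=2S\tau\min\{0,\min_Q\mathcal LP(Q)\}$.

Let $\Theta$ be the smallest of $s_*$, the exit time of $Y$ from $\Omega$, and the first time when $|W|=\rho+1$. In our coordinates, $\mathcal LP=P-(S\tau)^{-1}(P_s-\tau b\cdot\nabla P+\Delta P)$. It\^o's formula gives
\[
P(x,t)=\EE\big[e^{-S\tau\Theta}P(Z_\Theta,\Theta)\big]+\EE\int_0^\Theta S\tau e^{-S\tau s}\mathcal LP(Z_s,s)\,ds .
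\]
The last term is at least $\min_{\mathcal C}\mathcal RP$. In the first term, paths with $W^*\ge\rho+1$ contribute at least $-2\tau^{q+1}$. The other paths that meet $\partial\Omega$ stop at a data point, where $P\ge0$. Define
\[
\mathcal E_j=\{W^*<\rho+j,\ Y_s\in\Omega\text{ for all }s\le s_*\},\qquad j=0,1,
\]
and $p=P(\cdot,s_*)$. To prove \eqref{dual}, it remains to show
\begin{equation}\label{surv}
\EE[p(Z_{s_*});\mathcal E_1]\ge-4\tau^{q+1}.
\end{equation}
This is clear if $t_*=0$. From now on let $t_*>0$, so that $1\le s_*<2$.

\emph{Step 3: shifting paths away from the boundary.} Since $\Omega$ is Lipschitz, there are $r_0>0$ and $\kappa\in(0,1)$, independent of $x$, and a unit vector $e=e(x)$ such that
\[
y+\vartheta e'\in\Omega\qquad\text{if }y\in\Omega,\quad|y-x|\le r_0,\quad0\le\vartheta\le r_0,\quad|e'-e|\le\kappa .
\]
Reduce $\tau_0$ so that $8\tau L\le\kappa$ and $2\tau\|\bu\|_\infty+3\rho\sigma\le r_0$. Let $Z^a$ be the solution driven by $W_s^a=W_s+sa/(\sqrt2s_*)$. Gronwall's inequality gives
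\begin{equation}\label{shift}
\Big|Z_s^a-Z_s^{a'}-\frac s{s_*}(a-a')\Big|\le2\tau L\frac s{s_*}|a-a'|\le\frac\kappa4\,\frac s{s_*}|a-a'| .
\end{equation}
Let $a$ lie in the ball $\mathcal B$ with center $e/(2\rho)$ and radius $\kappa/(4\rho)$, so that $|a|\le1/\rho$. By \eqref{shift} with $a'=0$, we have $Z_s^a-Z_s=se'/(2\rho s_*)$ for some $e'$ with $|e'-e|\le\kappa$. Therefore $W\in\mathcal E_0$ implies $W^a\in\mathcal E_1$.

For nonnegative functionals $\Psi$, the Cameron--Martin formula reads
\[
\EE\Psi(W)=\EE\Big[\Psi(W^a)\exp\Big(-\frac{a\cdot W_{s_*}}{\sqrt2s_*}-\frac{|a|^2}{4s_*}\Big)\Big].
\]
On $\mathcal E_0$ the exponent is at least $-1$. Averaging over $a\in\mathcal B$, we obtain
\[
M:=\EE\big[|p(Z_{s_*})|;\mathcal E_1\big]\ge c\,\EE\Big[\frac1{|\mathcal B|}\int_{\mathcal B}|p(Z^a_{s_*})|\,da;\ \mathcal E_0\Big].
\]
By \eqref{shift}, the map $a\mapsto Z^a_{s_*}$ is a translation plus a map with Lipschitz constant at most $1/4$. So its image of $\mathcal B$ contains a ball of radius $\kappa/(8\rho)$, lying within distance $2/\rho$ of $Z_{s_*}$. Change variables, and use the equivalence of norms on polynomials at scale $1/\rho$. This gives
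\begin{equation}\label{grad}
M\ge c\rho^{-1}\,\EE\Big[\max_{|z-Z_{s_*}|\le1/\rho}|\nabla p(z)|;\ \mathcal E_0\Big].
\end{equation}

\emph{Step 4: conclusion.} On $\mathcal E_0$ there is a node whose $z$-coordinate is within $h/\sigma\le1/\rho$ of $Z_{s_*}$. It is a data point, so $p\ge0$ there. By \eqref{grad}, the negative part $p^-=\max\{-p,0\}$ satisfies
\[
\EE[p^-(Z_{s_*});\mathcal E_0]\le C\frac{h\rho}\sigma M\le CA\sqrt{c_1}\,M\le\frac M2
\]
if $c_1$ is small. The event $\mathcal E_1\setminus\mathcal E_0$ adds at most $2\tau^{q+1}$ to the left side. Since $p=|p|-2p^-$, we get \eqref{surv}.
\end{proof}

Finding a rule is a convex feasibility problem in a space of fixed dimension. It does not involve the solution.

\subsection{The scheme and its error}

Choose a rule for each target, and set $\phi_i^0=\phi_0(x_i)$. To compute $\phi_i^{n+1}$, start from the constant function $\Phi_0\equiv\phi_i^n$. For $k\ge0$, let $\Phi_{k+1}$ equal the prescribed data on $\partial\Omega$ and at time zero. At a target with $t\le t_{n+1}$, let
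\begin{equation}\label{schemeD}
\Phi_{k+1}(x,t)=\sum_jw_j\phi_h(D_j)+\sum_lw_l'\,N(\Phi_k(Q_l)).
\end{equation}
Here $\phi_h(D_j)$ is a value of $g$, a value of $\phi_0$, or a nodal value at the level $t_*\le t_n$. Finally, set $\phi_i^{n+1}=\Phi_{q+1}(x_i,t_{n+1})$. This is an explicit multistep scheme, and each new value needs a bounded number of evaluations of \eqref{schemeD}.

\begin{theorem}\label{thm:dir}
Assume \eqref{meshD}. The scheme \eqref{schemeD} is monotone in all its data and satisfies $|\phi_i^n|\le\beta$. If $f\equiv0$, each new value is a convex combination of earlier values and of initial and boundary data.

Moreover, there is a constant $C_1$ with the following property. Let $X$ be the characteristic through $(x_i,t_n)$, and let
\[
\mathcal T=\big\{(y,t):0\le t\le t_n,\ |y-X(t)|<C_1(\mu|\ln\tau|/\tau)^{1/2}\big\}.
\]
Suppose that the solution $\phi$ agrees in $\mathcal T\cap(\overline\Omega\times[0,T])$ with a smooth function $\psi$ on $\mathbb R^d\times[0,T]$ such that
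\begin{equation}\label{classD}
\mu^{|\gamma|/2}\,\big|\partial^\gamma(\partial_t+\bu\cdot\nabla)^k\psi\big|\le K,\qquad|\gamma|+k\le2q+3 .
\end{equation}
Then $|\phi_i^n-\phi(x_i,t_n)|\le C(1+K)\tau^q$.
\end{theorem}

\begin{proof}
The first assertions follow by induction, because \eqref{schemeD} is a convex combination and $N$ is nondecreasing with $N(\pm\beta)=\pm\beta$.

Next we prove consistency at any target. Use the variables $\hat z=\sqrt\tau z$ and $t'$. At fixed $\hat z$, the time derivative equals $(\partial_t+\bu\cdot\nabla)-\hat b\cdot\nabla_{\hat z}$, where $\hat b=\sqrt\tau\,b$ has bounded derivatives for $|\hat z|\le1$. The commutator of $\partial_t+\bu\cdot\nabla$ with $\nabla_{\hat z}=\sqrt\mu\nabla$ is $\nabla_{\hat z}$ times a matrix with bounded derivatives. So \eqref{classD} bounds all derivatives of $\psi$ in $(\hat z,t')$ up to order $2q+3$ by $CK$ on $|\hat z|\le1$. We may assume $3\rho\sqrt\tau\le1$.

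Let $P\in\mathcal Q$ be the Taylor polynomial of $\psi$ at the target. Then $\|P\|\le CK$, and at data and source points
\[
|\psi-P|\le CK(\rho\sqrt\tau)^{2q+3}\le CK\tau^{q+1},\qquad|\mathcal L(\psi-P)|\le CK(\rho\sqrt\tau)^{2q+1}\le CK\tau^q .
\]
With \eqref{rule} and $\sum w_l'\le2S\tau$, this yields
\begin{equation}\label{consD}
|\psi(x,t)-\mathcal R\psi|\le CK\tau^{q+1}.
\end{equation}

Now consider all points on which $\phi_i^n$ depends, leaving aside the initial guesses $\Phi_0$. Each is reached from $(x_i,t_n)$ by at most $(q+1)T/\tau$ successive rules. Each rule moves at most $3\rho\sigma$ away from a characteristic, and characteristics separate by at most a factor $e^{LT}$. So for suitable $C_1$ all these points lie in $\mathcal T$. There $\psi=\phi$ and $\mathcal L\psi=N(\phi)$.

Let $E_m$ be the largest error of the nodal values among these points up to level $m$. In the computation of such a value at level $m+1$, let $\delta_k$ be the largest error of the values of $\Phi_k$ that are used. Then $\delta_0\le2\beta$, and \eqref{consD} gives
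\[
\delta_{k+1}\le E_m+4S\tau\delta_k+CK\tau^{q+1}.
\]
Hence
\[
E_{m+1}\le\frac{E_m+CK\tau^{q+1}}{1-4S\tau}+2\beta(4S\tau)^{q+1}.
\]
Since $E_0=0$, the estimate follows.
\end{proof}

\begin{rmk}
Regularity is needed only in the tube $\mathcal T$, whose width tends to zero with $\mu$ for fixed $\tau$. An unresolved outflow layer outside the tube does not affect the estimate.
\end{rmk}

\section{Two-dimensional incompressible flow in vorticity form}\label{sec:ns}

We return to the periodic grid and consider
\[
\omega_t+\bu\cdot\nabla\omega=\mu\Delta\omega,\qquad\bu=\nabla^\perp\Delta^{-1}\omega,
\]
with smooth initial data $\omega_0$ of mean zero. We use the classical fact that every space-time derivative of $\omega$ and $\bu$ is bounded on $\Omega\times[0,T]$, uniformly for $\mu\in(0,1]$. It follows from the Sobolev energy estimates and the Beale--Kato--Majda argument, together with $\|\omega\|_\infty\le\|\omega_0\|_\infty$; see \cite[Chapter 3]{MB}.

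Assume \eqref{mesh}, so that $h\le\sigma\le\sqrt\tau$. Let $\zeta$ be a real function whose Fourier transform is smooth, supported in the unit ball, and equal to $1$ near the origin. For a periodic grid function $\omega$, define
\[
\mathcal U[\omega]=\nabla^\perp\Delta^{-1}\Big(\frac{h^2}\tau\sum_{j\in\mathbb Z^2}\zeta\Big(\frac{x-x_j}{\sqrt\tau}\Big)\omega_j\Big),
\]
where $\Delta^{-1}$ discards the mean. This is a trigonometric polynomial and can be computed by FFT. Since $\zeta$ decays rapidly and the kernel of $\nabla^\perp\Delta^{-1}$ is integrable,
\begin{equation}\label{U}
\|\partial^\gamma\mathcal U[\omega]\|_\infty\le C\tau^{-|\gamma|/2}\|\omega\|_\infty .
\end{equation}
Sampling and filtering alter only the contributions of Fourier modes with wave number at least $c/\sqrt\tau$. So for the grid values of the exact vorticity, $\mathcal U[\omega]-\bu=O(\tau^q)$ in $C^r$.

On $[t_n,t_{n+1}]$, let $\tilde\bu$ be the polynomial in time that extrapolates $\mathcal U[\omega^{n-q+1}],\dots,\mathcal U[\omega^n]$. For $n<q-1$, use instead the Taylor polynomial of $\bu$ of degree $q-1$ at $t=0$, which is determined by $\omega_0$. Approximate each point $X(t_n)$ and $X(t_n+c_k\tau)$ by one step of our Runge--Kutta method for $\tilde\bu$, backward from $(x_i,t_{n+1})$. Form $\tilde b_k$ from $\tilde\bu$ at these points. Then compute $\omega^{n+1}$ by \eqref{scheme} with $f=0$, starting from $\omega_i^0=\omega_0(x_i)$.

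\begin{theorem}\label{thm:ns}
There are $\tau_0$ and $C$, depending on $\omega_0,q,T$ but not on $\mu$ or $h$, such that if $(q+1)h^2/(2\mu)\le\tau\le\tau_0$, then
\[
\min_j\omega_j^n\le\omega_i^{n+1}\le\max_j\omega_j^n\qquad\text{for all }n\ge0,
\]
and
\[
\max_i|\omega_i^n-\omega(x_i,t_n)|\le C\tau^q\qquad\text{for }t_n\le T .
\]
\end{theorem}

\begin{proof}
In the starting steps, $\tau\Lambda\le C\tau$. Afterwards, suppose inductively that $\|\omega^m\|_\infty\le\|\omega_0\|_\infty$ for $m\le n$. By \eqref{bk}, \eqref{U} and $\sigma\le\sqrt\tau$, we get $\tau\Lambda\le C\sqrt\tau\,\|\omega_0\|_\infty$. So for small $\tau_0$, Theorem \ref{thm:mono} shows that each step is multiplication by a nonnegative matrix with unit row sums. This proves the maximum principle.

Let $E_n$ be the largest nodal error up to level $n$. By \eqref{U} and the accuracy of the extrapolation,
\[
\|\partial^\gamma(\tilde\bu-\bu)\|_\infty\le C(\tau^q+\tau^{-|\gamma|/2}E_n),\qquad|\gamma|\le r,
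\]
on $[t_n,t_{n+1}]$. Compare the Runge--Kutta steps for $\tilde\bu$ and $\bu$ stage by stage, using only the Lipschitz constant of $\bu$. This shows that the computed points of the characteristic have error at most $C\tau(\tau^q+E_n)$. Since $\sigma^{|\gamma|}\tau^{-|\gamma|/2}\le1$, it follows that
\[
\sigma\|\tilde b_k-b_k\|\le C(\tau^q+E_n).
\]
Lemma \ref{lem:loc} with $\lambda=1$ now bounds the local error by $C\tau(\tau^q+E_n)$. The matrix of the step has maximum norm one, so $E_{n+1}\le E_n+C\tau(\tau^q+E_n)$. Since $E_0=0$, we obtain $E_n\le C\tau^q$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that a bound on the cell P\'eclet number is not needed for monotonicity at high order. On a uniform periodic grid, the correct constraint is $\mu\tau\gtrsim qh^2$, sharp up to an absolute constant. The stencil must reach upstream by a number of cells proportional to the cell P\'eclet number. Under these conditions there are monotone schemes of every order for convection-diffusion and for the generalized Allen--Cahn equation, and schemes of every order with a maximum principle for two-dimensional vorticity. All error constants are independent of $\mu$.

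Some limitations remain. The schemes do not conserve mass exactly. The error constants depend on $\varepsilon$ and $T$, and we have not optimized $c_0$ or the stencil size. On general domains the weights solve a convex problem instead of being given by a formula, and we do not know whether the logarithm in \eqref{meshD} can be removed. The results are theoretical, and no numerical tests are reported.

\end{document}
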